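\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{A short proof of fast algorithmic weak regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C85, 05C50, 05D99}

\begin{document}

\begin{abstract}
Fox, Lov\'asz, and Zhao showed that an $n$-vertex graph can be approximated to within $\epsilon$ in cut distance by a weighted sum of $\epsilon^{-O(1)}$ complete bipartite graphs, in deterministic time $\epsilon^{-O(1)}n^2$. We give a short, self-contained proof of this theorem.

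The algorithm greedily selects $O(\epsilon^{-4})$ vertices and obtains the approximation from their neighborhoods by inverting one small matrix. It needs no expander, no test for regularity, and no energy increment.
\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} describes an arbitrary dense graph, up to a small error, by a bounded amount of data. The bound is of tower type, which limits the use of the lemma in algorithms. Frieze and Kannan \cite{FK96,FK99} observed that if one only asks for the number of edges across every cut to be roughly preserved, then a much shorter description is available.

We identify a weighted graph $G$ on $V=[n]$ with its symmetric weight matrix $A_G$, and we write $\one_S$ for the indicator vector of $S\subseteq V$. The \emph{cut distance} is
\[
d_\square(G,H)=\frac1{n^2}\max_{U,W\subseteq V}\bigl|\one_U^\top(A_G-A_H)\one_W\bigr|.
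\]
The \emph{density} $d(G)$ is the average entry of $A_G$. A number, regarded as a weighted graph, stands for that multiple of the all-ones matrix $J$. The complete bipartite graph $K_{S,T}$ has matrix $\one_S\one_T^\top+\one_T\one_S^\top$, so pairs inside $S\cap T$ get weight $2$. For a partition $\cP$ of $V$, let $G_\cP$ be the result of averaging $A_G$ over each pair of parts. We call $\cP$ an \emph{$\epsilon$-regular Frieze--Kannan partition} if $d_\square(G,G_\cP)\le\epsilon$. Throughout, $0<\epsilon<1$, since for larger $\epsilon$ there is nothing to approximate. Running times count arithmetic operations and comparisons.

\begin{theorem}[Frieze--Kannan]
For every graph $G$ there are $r=O(\epsilon^{-2})$, sets $S_1,\dots,S_r$, $T_1,\dots,T_r\subseteq V$, and real numbers $c_1,\dots,c_r$ with
\begin{equation}\label{eq:goal}
d_\square\bigl(G,\ d(G)+c_1K_{S_1,T_1}+\dots+c_rK_{S_r,T_r}\bigr)\le\epsilon.
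\end{equation}
\end{theorem}

Whenever \eqref{eq:goal} holds, the sets $S_i,T_i$ generate a $2\epsilon$-regular Frieze--Kannan partition.

The algorithms of Frieze and Kannan are randomized. Dellamonica, Kalyanasundaram, Martin, R\"odl, and Shapira found weak regular partitions deterministically, first in time $\epsilon^{-6}n^{\omega+o(1)}$ \cite{DKMRS12}, where $\omega$ is the exponent of matrix multiplication, and later in time $2^{2^{\epsilon^{-O(1)}}}n^2$ \cite{DKMRS15}. Fox, Lov\'asz, and Zhao \cite[Theorem 1.3]{FLZ} obtained \eqref{eq:goal} in deterministic time $\epsilon^{-O(1)}n^2$, with $r=O(\epsilon^{-16})$ and $c_i=\pm\epsilon^8/300$. Recently Ivan and Vladu \cite{IV} reduced the number of terms to a nearly optimal $O(\epsilon^{-2}\log^2(1/\epsilon))$, in time $\widetilde O(\epsilon^{-6}n^2+\epsilon^{-O(1)})$, where $\widetilde O$ hides powers of $\log n$.

The proofs in \cite{FLZ} and \cite{IV} have the same outline. They test a residual matrix for regularity by computing scalar products along the edges of an explicit expander, an idea going back to Kohayakawa, R\"odl, and Thoma \cite{KRT}. They convert a failed test into vertex sets and update the residual. The update has to keep all rows and columns short, so that the test can be applied again. A potential function bounds the number of updates.

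In Section~\ref{sec:main} we prove the theorem of Fox, Lov\'asz, and Zhao, with somewhat better bounds, using none of these steps. No residual is formed, and nothing beyond basic linear algebra is assumed.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices. In deterministic time $O(\epsilon^{-4}n^2+\epsilon^{-10}n)$ one can compute sets $S_1,\dots,S_r,T_1,\dots,T_r\subseteq V$ and coefficients $c_1,\dots,c_r\in\{-\frac{\epsilon^8}{300},\frac{\epsilon^8}{300}\}$ that satisfy \eqref{eq:goal}, with $r=O(\epsilon^{-10})$.
\end{theorem}

\begin{remark}
Each $T_i$ is either $V$ or the neighborhood of one of $O(\epsilon^{-4})$ selected vertices. These neighborhoods by themselves generate an $\epsilon$-regular Frieze--Kannan partition; see the end of Section~\ref{sec:main}.
\end{remark}

The tools are known from other settings, and our contribution is to combine them into a proof of Theorem~\ref{thm:main}. The greedy choice of signs in Lemma~\ref{lem:select} is the rule given by Karnin and Liberty \cite{KL} for positive semidefinite kernels; they also treat halving for covariance matrices. Halving in small groups to achieve linear time comes from the work of Matou\v{s}ek \cite{Mat} and Chazelle and Matou\v{s}ek \cite{CM} on geometric sampling. It is a standard principle that rows which approximate $A^\top A$ can be used to approximate $A$. See Drineas, Kannan, and Mahoney \cite{DKM}, and, for approximations with an added multiple of the identity, Cohen, Musco, and Musco \cite{CMM}. The Frequent Directions algorithm \cite{GLPW} also approximates $A^\top A$ quickly and deterministically, though it uses singular value decompositions and does not return rows of $A$. Finally, Ishigami \cite{Ish} gave an iteration-free construction of regular partitions from the neighborhoods of random vertices.

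Fox, Lov\'asz, and Zhao derive their theorem from a statement about bounded matrices, which also controls the length of each row and column of the error \cite[Theorem 2.1]{FLZ}. Theorem~\ref{thm:main} does not need this statement, but in Section~\ref{sec:matrix} we show that it too follows quickly from Lemma~\ref{lem:select}.

\section{Algorithmic weak regularity from a few rows}\label{sec:main}

We write $\|A\|$ for the spectral norm of a matrix and $\|A\|_F$ for its Frobenius norm, which comes from the entrywise scalar product $\langle\cdot,\cdot\rangle$. The rows of $A$, viewed as column vectors, are $\va_1,\dots,\va_n$. We use the standard inequalities
\[
\|A\|\le\|A\|_F\le n\max_{i,j}|a_{i,j}|\qquad\text{and}\qquad d_\square(G,H)\le\|A_G-A_H\|/n.
\]
Theorem~\ref{thm:main} will be obtained by rounding the following factorization.

\begin{theorem}\label{thm:factor}
Let $A\in[-1,1]^{n\times n}$. In deterministic time $O(\epsilon^{-4}n^2)$ one can compute a matrix $B$ made up of $m\le2048\epsilon^{-4}$ rows of $A$, and an $n\times m$ matrix $C$ whose entries have absolute value at most $4/(\epsilon^2m)$, such that
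\[
\|A-CB\|\le\epsilon n/2.
\]
\end{theorem}

(We allow $m=0$, in which case $CB=0$.) The matrix $C$ will be given by a formula, so the task is to choose the rows. We want a few of the matrices $\va_i\va_i^\top$ to represent the whole sum $A^\top A=\sum_i\va_i\va_i^\top$. To find them, we repeatedly discard at least half of the rows and double the weight of the others. Comparing all pairs of rows would take cubic time, so rows are compared only within groups. As the rows become fewer we can afford larger groups, and this makes the errors summable.

\begin{lemma}\label{lem:select}
Let $0<\delta\le1$, and let $A\in\RR^{n\times n}$ have $\|\va_i\|_2^2\le n$ for all $i$. In deterministic time $O(\delta^{-2}n^2)$ one can compute a set $L\subseteq[n]$ and a weight $w\ge1$ such that $|L|\le n/w\le128\delta^{-2}$ and
\[
\Bigl\|A^\top A-w\sum_{i\in L}\va_i\va_i^\top\Bigr\|_F\le\delta n^2.
\]
\end{lemma}

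\begin{proof}
If $n<128\delta^{-2}$, take $L=[n]$ and $w=1$. Otherwise let $w=2^s$ be the power of two with $\delta^2n/128<w\le\delta^2n/64$. Start with $L_0=[n]$, and carry out the following steps for $t=0,\dots,s-1$.
\begin{enumerate}[1.]
\item Divide $L_t$ into $k_t=\lceil w/3^t\rceil$ groups, possibly empty, whose sizes differ by at most one.
\item Go through each group in increasing order, and give each index $i$ a sign $\sigma_i\in\{-1,1\}$ with
\[
\sigma_i\sum_j\sigma_j\langle\va_i,\va_j\rangle^2\le0,
\]
where $j$ runs over the earlier indices in the same group.
\item Let $L_{t+1}$ be the smaller of the two sign classes of $L_t$, breaking ties arbitrarily.
\end{enumerate}
Return $L=L_s$. Step 3 gives $|L_t|\le n/2^t$, and in particular $|L|\le n/w$.

For the running time, note that in round $t$ each index shares its group with at most $|L_t|/k_t$ others. The total number of scalar products is therefore at most
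\[
\sum_{t<s}\frac{|L_t|^2}{k_t}\le\frac{n^2}{w}\sum_{t\ge0}\Bigl(\frac34\Bigr)^t=O(\delta^{-2}n),
\]
and each one takes $O(n)$ time. The remaining work is $O(n)$ per round.

For the error, put $X_i=\va_i\va_i^\top$, so that $\langle X_i,X_j\rangle=\langle\va_i,\va_j\rangle^2$ and $\|X_i\|_F\le n$. By step 2, the cross terms make a nonpositive contribution to $\|\sum_{i\in U}\sigma_iX_i\|_F^2$ for each group $U$. Hence $\|\sum_{i\in U}\sigma_iX_i\|_F\le n\sqrt{|U|}$. Now let $Q_t=2^t\sum_{i\in L_t}X_i$. Then $Q_t-Q_{t+1}=\pm2^t\sum_{i\in L_t}\sigma_iX_i$. Summing over the groups and applying the Cauchy--Schwarz inequality, we get
\[
\|Q_t-Q_{t+1}\|_F\le2^tn\sqrt{k_t|L_t|}\le n^{3/2}\sqrt{2^tk_t}\le n^{3/2}\Bigl(\sqrt w\,(2/3)^{t/2}+2^{t/2}\Bigr).
\]
Since $\sum_{t\ge0}(2/3)^{t/2}<5.5$ and $\sum_{t<s}2^{t/2}<2.5\sqrt w$, it follows that
\[
\|A^\top A-Q_s\|_F=\|Q_0-Q_s\|_F\le8n^{3/2}\sqrt w\le\delta n^2.\qedhere
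\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Apply Lemma~\ref{lem:select} with $\delta=\epsilon^2/4$. Let $B$ consist of the rows indexed by $L$, so that $m=|L|\le n/w\le2048\epsilon^{-4}$. Define
\[
\lambda=\epsilon^2n^2/4,\qquad M=wB^\top B+\lambda I_n,\qquad C=wAM^{-1}B^\top.
\]
The matrix $M$ is positive definite with $\|M^{-1}\|\le1/\lambda$. The lemma gives $\|A^\top A-wB^\top B\|\le\lambda$, so $\|A\vy\|_2^2\le\vy^\top M\vy$ for every $\vy$. Taking $\vy=M^{-1}\vx$ yields
\[
\|AM^{-1}\vx\|_2^2\le\vx^\top M^{-1}\vx\le\|\vx\|_2^2/\lambda.
\]
As $A-CB=AM^{-1}(M-wB^\top B)=\lambda AM^{-1}$, we conclude that $\|A-CB\|\le\sqrt\lambda=\epsilon n/2$.

Each entry of $C$ has the form $w\,\va_i^\top M^{-1}\va_j$. Its absolute value is thus at most $wn/\lambda\le n^2/(m\lambda)=4/(\epsilon^2m)$.

Finally, the identity $MB^\top=B^\top(wBB^\top+\lambda I_m)$ shows that
\[
C=wAB^\top(wBB^\top+\lambda I_m)^{-1}.
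\]
Only an $m\times m$ matrix has to be inverted, and since $m\le n$, we can compute $C$ in $O(mn^2)$ time.
\end{proof}

When $A$ is an adjacency matrix, the rows of $B$ are already indicator vectors. It remains to slice the columns of $C$ into level sets.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A=A_G$ and $d=d(G)$. The positive entries of $A-dJ$ add up to $d(1-d)n^2\le n^2/4$, and the negative entries add up to minus this amount. So $r=0$ works when $\epsilon\ge1/4$. Assume that $\epsilon<1/4$, and put $\gamma=\epsilon^8/150$.

Take $B$ and $C$ from Theorem~\ref{thm:factor}. The rows of $B$ are the indicator vectors of neighborhoods $N_1,\dots,N_m$. Let $\vx_1,\dots,\vx_m$ be the columns of $C$, and set $N_0=V$ and $\vx_0=-d\one_V$. Then
\[
CB-dJ=\sum_{j=0}^m\vx_j\one_{N_j}^\top\qquad\text{and}\qquad\sum_{j=0}^m\|\vx_j\|_\infty\le1+4\epsilon^{-2}.
\]
For each $0\le j\le m$, each $\sigma\in\{-1,1\}$, and each positive integer $h\le\|\vx_j\|_\infty/\gamma$, output the triple
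\[
S=\{v\in V:\sigma\vx_j(v)\ge h\gamma\},\qquad T=N_j,\qquad c=\sigma\gamma/2=\sigma\epsilon^8/300.
\]
The number of triples is $r\le2(1+4\epsilon^{-2})/\gamma=O(\epsilon^{-10})$, and each takes $O(n)$ time to write down. This gives the claimed running time.

For fixed $j$, the sum of the vectors $2c\one_S$ is $\vx_j$ with each coordinate rounded toward zero to a multiple of $\gamma$. Hence every entry of $A'=\sum_{i=1}^r2c_i\one_{S_i}\one_{T_i}^\top$ differs from the corresponding entry of $CB-dJ$ by at most
\[
(m+1)\gamma\le\tfrac{2049}{150}\epsilon^4\le\epsilon/2.
\]
It follows that $\|A-dJ-A'\|\le\|A-CB\|+\epsilon n/2\le\epsilon n$. Since $A-dJ$ is symmetric, the same bound holds with $A'$ replaced by $(A'+A'^\top)/2$. This is the matrix of $\sum_ic_iK_{S_i,T_i}$, so \eqref{eq:goal} follows.
\end{proof}

\begin{remark}
The value of $\gamma$ was chosen to match the coefficients in \cite{FLZ}. The proof needs only $(m+1)\gamma\le\epsilon/2$, and taking $\gamma=\epsilon^5/4098$ reduces the number of terms to $O(\epsilon^{-7})$.
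\end{remark}

\begin{remark}
Let $\cP$ be the partition generated by $N_1,\dots,N_m$, and let $P$ be the orthogonal projection onto the vectors that are constant on its parts. Since $BP=B$, we have $\|A(I_n-P)\|=\|(A-CB)(I_n-P)\|\le\epsilon n/2$. The matrix of $G_\cP$ is $PAP$, and the symmetry of $A$ gives
\[
\|A-PAP\|\le\|A(I_n-P)\|+\|(I_n-P)AP\|\le\epsilon n.
\]
So Lemma~\ref{lem:select} alone finds an $\epsilon$-regular Frieze--Kannan partition, with $2^{O(\epsilon^{-4})}$ parts, in $O(\epsilon^{-4}n^2)$ time.
\end{remark}

\section{Approximation algorithm for bounded matrices}\label{sec:matrix}

This section is a supplement to the proof above. We recover the matrix statement \cite[Theorem 2.1]{FLZ} in full, with $r=O(\epsilon^{-14})$ in place of $O(\epsilon^{-16})$. To control every row and column of the error we do use a residual. The extraction of the sets and the pruning step are adapted from \cite{FLZ}, while Lemma~\ref{lem:select} takes the place of the expander. As a result, no bound on the individual entries of the residual is needed.

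\begin{theorem}\label{thm:matrix}
Let $A\in[-1,1]^{n\times n}$. In deterministic time $O(\epsilon^{-18}n^2)$ one can compute sets $S_i,T_i\subseteq[n]$ and coefficients $c_i=\pm\epsilon^8/300$, for $1\le i\le r=O(\epsilon^{-14})$, such that $E=A-\sum_ic_i\one_{S_i}\one_{T_i}^\top$ has $\|E\|\le\epsilon n$ and all rows and columns of $E$ have Euclidean length at most $\sqrt n$.
\end{theorem}

\begin{proof}
Put $c=\epsilon^8/300$. Start with $E=A$ and repeat the following steps, which preserve the bound $\sqrt n$ on the rows and columns of $E=(e_{i,k})$.

\smallskip\noindent\emph{Step 1.}
Apply Lemma~\ref{lem:select} to $E$ with $\delta=\epsilon^2/2$, and compute $E\vu$ for each selected row $\vu$. Stop if $\|E\vu\|_2^2\le\epsilon^4n^3/2$ for all of them. In that case, writing $F=E^\top E$ and summing over the selected rows, we have
\[
\frac{\epsilon^4n^4}2\ge w\sum_{\vu}\|E\vu\|_2^2=\Bigl\langle F,\,w\sum_{\vu}\vu\vu^\top\Bigr\rangle\ge\|F\|_F\Bigl(\|F\|_F-\frac{\epsilon^2n^2}2\Bigr).
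\]
This forces $\|E\|^2\le\|F\|_F\le\epsilon^2n^2$, as required.

\smallskip\noindent\emph{Step 2.}
Otherwise we have a row $\vu$ for which $\vy=E\vu$ satisfies $\|\vy\|_2^2>\epsilon^4n^3/2$. Let $\vz=E^\top\vy$. The bounds on the rows and columns give
\[
\|\vy\|_\infty\le n,\qquad\|\vz\|_\infty\le\sqrt n\,\|\vy\|_2,\qquad\|\vy\|_2^2=\langle\vu,\vz\rangle\le\sqrt n\,\|\vz\|_2.
\]
Therefore $\|\vz\|_1\ge\|\vz\|_2^2/\|\vz\|_\infty\ge n^{-3/2}\|\vy\|_2^3\ge\epsilon^6n^3/3$. Choose $T$ to be the positive or the negative support of $\vz$ so that $|\vy^\top E\one_T|=|\vz^\top\one_T|\ge\epsilon^6n^3/6$. Then $\|E\one_T\|_1\ge\epsilon^6n^2/6$. In the same way, the signs of $E\one_T$ give a set $S$ and $\sigma\in\{-1,1\}$ with $\sigma\one_S^\top E\one_T\ge\epsilon^6n^2/12$.

\smallskip\noindent\emph{Step 3.}
Let $g_{i,k}=e_{i,k}^2-(e_{i,k}-\sigma c)^2=2\sigma c\,e_{i,k}-c^2$. The sum of the $S\times T$ submatrix of $(g_{i,k})$ is at least $c(\epsilon^6/6-c)n^2\ge c\epsilon^6n^2/7$. As long as this submatrix has a row or column with negative sum, delete its index from $S$ or $T$, respectively. Deletions only increase the total, and they take $O(n^2)$ time altogether if we keep the row and column sums up to date. Now record $(S,T,\sigma c)$ and replace $E$ by $E-\sigma c\one_S\one_T^\top$. No row or column becomes longer, and $\|E\|_F^2$ drops by at least $c\epsilon^6n^2/7$.

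\smallskip
Since $\|A\|_F^2\le n^2$, there are at most $7/(c\epsilon^6)=O(\epsilon^{-14})$ updates, and each pass through the three steps takes $O(\epsilon^{-4}n^2)$ time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} B.~Chazelle and J.~Matou\v{s}ek, \emph{On linear-time deterministic algorithms for optimization problems in fixed dimension}, J. Algorithms \textbf{21} (1996), 579--597.

\bibitem{CMM} M.~B.~Cohen, C.~Musco, and C.~Musco, \emph{Input sparsity time low-rank approximation via ridge leverage score sampling}, Proc. SODA 2017; arXiv:1511.07263.

\bibitem{DKMRS12} D.~Dellamonica, S.~Kalyanasundaram, D.~Martin, V.~R\"odl, and A.~Shapira, \emph{A deterministic algorithm for the Frieze--Kannan regularity lemma}, SIAM J. Discrete Math. \textbf{26} (2012), 15--29.

\bibitem{DKMRS15} D.~Dellamonica, S.~Kalyanasundaram, D.~Martin, V.~R\"odl, and A.~Shapira, \emph{An optimal algorithm for finding Frieze--Kannan regular partitions}, Combin. Probab. Comput. \textbf{24} (2015), 407--437.

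\bibitem{DKM} P.~Drineas, R.~Kannan, and M.~W.~Mahoney, \emph{Fast Monte Carlo algorithms for matrices II: Computing a low-rank approximation to a matrix}, SIAM J. Comput. \textbf{36} (2006), 158--183.

\bibitem{FLZ} J.~Fox, L.~M.~Lov\'asz, and Y.~Zhao, \emph{A fast new algorithm for weak graph regularity}, Combin. Probab. Comput. \textbf{28} (2019), 777--790. Theorem numbers refer to arXiv:1801.05037.

\bibitem{FK96} A.~Frieze and R.~Kannan, \emph{The regularity lemma and approximation schemes for dense problems}, Proc. FOCS 1996, 12--20.

\bibitem{FK99} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GLPW} M.~Ghashami, E.~Liberty, J.~M.~Phillips, and D.~P.~Woodruff, \emph{Frequent Directions: Simple and deterministic matrix sketching}, SIAM J. Comput. \textbf{45} (2016), 1762--1792.

\bibitem{Ish} Y.~Ishigami, \emph{A simple regularization of graphs}, arXiv:0904.4927.

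\bibitem{IV} T.~Ivan and A.~Vladu, \emph{A faster deterministic weak regularity lemma}, arXiv:2612.09343.

\bibitem{KL} Z.~Karnin and E.~Liberty, \emph{Discrepancy, coresets, and sketches in machine learning}, Proc. COLT 2019; arXiv:1906.04845.

\bibitem{KRT} Y.~Kohayakawa, V.~R\"odl, and L.~Thoma, \emph{An optimal algorithm for checking regularity}, SIAM J. Comput. \textbf{32} (2003), 1210--1235.

\bibitem{Mat} J.~Matou\v{s}ek, \emph{Approximations and optimal geometric divide-and-conquer}, J. Comput. System Sci. \textbf{50} (1995), 203--208.

\bibitem{Sz} E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, Paris, 1978, 399--401.

\end{thebibliography}

\end{document}
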